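# Canonical Fano threefolds of anticanonical volume less than 1/84

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. A. Chen and M. Chen proved that a weak Fano threefold with canonical singularities has $-K^3\ge 1/330$, and found its basket when equality holds. We determine the generators and relation degrees of the anticanonical ring of every such threefold with $-K^3<1/84$. The ring is a complete intersection of one of eleven types, all of which occur. No assumption on the Picard number or on $\mathbb Q$-factoriality is made. In particular, every canonical Fano threefold of volume $1/330$ is a hypersurface of degree 66 in $\mathbb P(1,5,6,22,33)$, which answers a question of C. Jiang.

## 1. Introduction

We work over $\mathbb C$. A *canonical weak Fano threefold* is a projective threefold $X$ with canonical singularities and $-K_X$ nef and big. It is *Fano* if $-K_X$ is ample. Put
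$$V=(-K_X)^3,\qquad P_m=h^0(X,-mK_X),\qquad R=\bigoplus_{m\ge0}H^0(X,-mK_X).$$
The *basket* $\{(b_i,r_i)\}$ of $X$ is Reid's basket of a crepant terminal model. The pair $(b_i,r_i)$ stands for a point of type $\frac1{r_i}(1,-1,b_i)$, with $0<b_i\le r_i/2$.

### Known results

Chen and Chen [CC, Theorem 1.1(iii)] proved that $V\ge1/330$, and that equality forces the basket of a general $X_{66}\subset\mathbb P(1,5,6,22,33)$. The bound is sharp, so the remaining problem is to identify the varieties at and near it.

Jiang [J1, Question 1.1] asked whether every terminal Fano threefold with $V=1/330$ is a $\mathbb Q$-Gorenstein deformation of a quasi-smooth $X_{66}$. The best previous result that I know is [J2, Theorems 1.2 and 1.3]. It says that $X$ is a hypersurface $X_{66}$ if it is **terminal, $\mathbb Q$-factorial and of Picard number one**. Under the same hypotheses, it characterizes eleven further families $X_{6d}\subset\mathbb P(1,a,b,2d,3d)$, where $d=a+b$, by their volumes and baskets. Removing the hypotheses is left open there. Jiang also suggested that other weighted complete intersections might be characterized similarly [J1, Remark 1.3].

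### New results

**Theorem A.** *Let $X$ be a canonical weak Fano threefold. Assume that $V<1/84$, or that $V=1/84$ and $P_2>0$. Then the volume and basket of $X$ appear in a row of the table below, and $R$ is a complete intersection with the weights and degrees of that row.*

*Thus the anticanonical model of $X$, which is $X$ itself if $X$ is Fano, is a weighted complete intersection of the type shown. Every row occurs.*

| Row | $1/V$ | Anticanonical model | Basket | $(a,b,c)$ |
|---|---|---|---|---|
| 1 | 330 | $X_{66}\subset\mathbb P(1,5,6,22,33)$ | (1,2), (1,3), (2,5), (2,11) | (5,6,22) |
| 2 | 280 | $X_{50}\subset\mathbb P(1,7,8,10,25)$ | (1,2), (2,5), (2,7), (1,8) | (7,8,10) |
| 3 | 180 | $X_{54}\subset\mathbb P(1,4,5,18,27)$ | (1,2), (1,4), (2,5), (2,9) | (4,5,18) |
| 4 | 180 | $X_{24,30}\subset\mathbb P(1,8,9,10,12,15)$ | (1,2), (1,3), (1,4), (2,5), (1,9) | (8,9,10) |
| 5 | 168 | $X_{36}\subset\mathbb P(1,7,8,9,12)$ | (1,3), (1,4), (3,7), (1,8) | (7,8,9) |
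| 6 | 140 | $X_{40}\subset\mathbb P(1,5,7,8,20)$ | (1,4), 2×(2,5), (1,7) | (5,7,8) |
| 7 | 130 | $X_{44}\subset\mathbb P(1,4,5,13,22)$ | (1,2), (2,5), (3,13) | (4,5,13) |
| 8 | 120 | $X_{48}\subset\mathbb P(1,3,5,16,24)$ | 2×(1,3), (1,5), (3,8) | (3,5,16) |
| 9 | 120 | $X_{38}\subset\mathbb P(1,5,6,8,19)$ | (1,2), (1,5), (1,6), (3,8) | (5,6,8) |
| 10 | 120 | $X_{18,30}\subset\mathbb P(1,6,8,9,10,15)$ | 2×(1,2), 2×(1,3), (1,5), (1,8) | (6,8,10) |
| 11 | 88 | $X_{30}\subset\mathbb P(1,5,6,8,11)$ | (1,2), (3,8), (2,11) | (5,8,11) |
| 12 | 84 | $X_{42}\subset\mathbb P(1,3,4,14,21)$ | (1,2), 2×(1,3), (1,4), (2,7) | (3,4,14) |
| 13 | 84 | $X_{34}\subset\mathbb P(1,4,6,7,17)$ | 2×(1,2), (1,4), (1,6), (2,7) | (4,6,7) |

The last column is used in the proof. The general member of each family is a quasi-smooth terminal Fano threefold with the stated invariants [IF, 16.6, 16.7].

**Corollary.** *Let $X$ be a canonical weak Fano threefold.*

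1. *Either $V\ge1/280$, or the anticanonical model of $X$ is a hypersurface $X_{66}\subset\mathbb P(1,5,6,22,33)$.*
2. *If $V<1/84$, then the anticanonical model is a $\mathbb Q$-Gorenstein degeneration of quasi-smooth terminal weighted complete intersections, and $|-mK_X|$ is birational for all $m\ge33$.*

We also remove the extra hypotheses from the whole of Jiang's theorem.

**Theorem B.** *Let $X$ be a canonical Fano threefold with the volume and basket of a general $X_{6d}\subset\mathbb P(1,a,b,2d,3d)$, where $d=a+b$ and $(a,b)$ is one of*
$$(1,1),(1,2),(1,3),(1,4),(1,5),(1,6),(2,3),(2,5),(3,4),(3,5),(4,5),(5,6).$$
*Then $X$ is a hypersurface of degree $6d$ in $\mathbb P(1,a,b,2d,3d)$.*

**Scope.** The list of baskets in §3 is obtained by the method of [CC]; compare the computer classification of Hilbert series in [BK]. The new content of Theorem A is the structure of the ring. This does not follow formally from the Hilbert series: for example, a quartic threefold and a double quadric have the same Hilbert series. Only rows 1, 3, 8 and 12 are treated in [J2], even for Picard number one.

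At $V=1/84$, the hypothesis $P_2>0$ excludes the single basket $\{5\times(1,2),2\times(1,3),(1,4),(2,7)\}$. I do not decide whether it occurs. The non-vanishing statements (i) and (ii) of [CC, Theorem 1.1] are not improved here.

**Method.** We cut $X$ by two sections of lowest degrees and study the resulting curve. Duality bounds the fractional part of $-K_X$ on each component. Outside row 11, this forces the curve to be integral or a very special double curve. In every row we obtain a system of parameters of $R$ whose Artinian quotient is determined by Gorenstein symmetry.

## 2. Preliminaries

Passing to the anticanonical model changes neither $R$, nor $V$, nor the basket. **From now on $X=\operatorname{Proj}R$ is Fano.** Put $A=-K_X$, let $\pi:Y\to X$ be a crepant terminal model, and let $r=\operatorname{lcm}(r_i)$.

The index of each non-Gorenstein point of $Y$ is one of the $r_i$, so $rK_Y$ is Cartier [R, §§6, 10]. Write $\iota(P)$ for the Cartier index of $K_X$ at $P\in X$. It equals 1 outside a finite set.

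### Graded rings

By Kawamata–Viehweg vanishing and Serre duality, $H^i(X,\mathcal O_X(mA))=0$ for $i=1,2$ and all $m\in\mathbb Z$. Hence $R$ is a four-dimensional Gorenstein domain with $\omega_R=R(-1)$; see [W, §2].

We write $H_M(q)$ for the Hilbert series of a graded module $M$, and $\mathfrak m$ for the irrelevant ideal. If $T$ is Gorenstein of dimension $n$ with $\omega_T=T(\alpha)$, graded local duality [BH, §3.6] says
$$\operatorname{Ext}^{n-i}_T(M,T)_m\cong\big(H^i_{\mathfrak m}(M)_{\alpha-m}\big)^*.\tag{1}$$

Let $\mathfrak p\subset R$ be the homogeneous prime of a closed point $P$. The degrees in which $R/\mathfrak p$ is nonzero have greatest common divisor $\iota(P)$. So $R/\mathfrak p$ is a graded subring of finite codimension in $\mathbb C[\tau]$, where $\deg\tau=\iota(P)$, and
$$H^1_{\mathfrak m}(R/\mathfrak p)=\mathbb C[\tau^{\pm1}]/(R/\mathfrak p).\tag{2}$$

### Two lemmas

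**Lemma 2.1.** *If $rV=1$, then every member of $|A|$ is a prime divisor.*

*Proof.* Let $E\subset X$ be a prime divisor with strict transform $E_Y$. Write $-rK_Y\sim H_1-H_2$ with $H_1,H_2$ general very ample divisors. The curves $H_i\cap E_Y$ avoid the finitely many singular points of $Y$. Therefore
$$rA^2\cdot E=(-K_Y)\cdot(H_1-H_2)\cdot E_Y$$
is an integer (compare [CJ, §4]). It is positive because $A$ is ample. For $D\in|A|$ we have $rA^2\cdot D=1$, so $D$ is prime. ∎

**Lemma 2.2.** *If $P\in X$ has index $\iota>1$, then $\iota$ is one of the $r_i$.*

*Proof.* Take an affine neighbourhood $U$ of $P$ with $\iota K_U\sim0$. Let $U'\to U$ be the index-one cover, with group $\mu_\iota$. Then $U'$ has rational singularities, and there is a single point $P'$ over $P$ [KM, §5.2].

Let $Y'$ be the normalization of $\pi^{-1}(U)$ in $\mathbb C(U')$. Since $\pi$ is crepant, $Y'$ is the cyclic cover defined by the induced trivialization of $\iota K_Y$ over $U$. A point of index $e$ therefore has $\iota/e$ preimages in $Y'$. It suffices to find a $\mu_\iota$-fixed point on $Y'$, since its image in $Y$ has index $\iota$.

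Choose an equivariant projective resolution $W\to Y'$ such that the reduced fibre $F$ of $f:W\to U'$ over $P'$ is a simple normal crossing divisor. It is connected. For $i>0$, the map $H^i(F,\mathbb C)\to H^i(F,\mathcal O_F)$ is surjective by Hodge theory. It also factors through the analytic stalk $(R^if_*\mathcal O_W)_{P'}=0$. Hence $H^i(F,\mathcal O_F)=0$ for $i>0$.

A generator $g$ of $\mu_\iota$ thus satisfies $\sum_i(-1)^i\operatorname{tr}(g\mid H^i(F,\mathcal O_F))=1$. For a finite-order automorphism of a projective scheme without fixed points, this sum is zero [BFQ]. So $g$ fixes a point of $F$, and hence a point of $Y'$. ∎

## 3. The baskets

**Proposition 3.1.** *Under the hypotheses of Theorem A, the volume and basket of $X$ appear in the table.*

*Proof.* By [CC, Theorem 3.5], $P_2=0$ implies $V\ge1/84$, with equality only for the exceptional basket mentioned in §1. So $P_2>0$.

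Write each $r_i$ as a sum of $b_i$ integers, each equal to $\lfloor r_i/b_i\rfloor$ or $\lceil r_i/b_i\rceil$. Let $\Sigma$ be the multiset of all these integers. It is the initial basket $B^{(0)}$ of [CC]. Exponents will denote multiplicities.

If $b_i>1$, the summands form a *block* $[k^u,(k+1)^v]$ with $u,v\geq 1$ coprime. The basket is determined by $\Sigma$ and its disjoint blocks. Define the *gain* of a block to be
$$\frac uk+\frac v{k+1}-\frac{b_i^2}{r_i}=\frac{uv}{k(k+1)\,(uk+v(k+1))}.$$
It increases with $u$ and with $v$. We need the following values.

| Block | Gain | Block | Gain |
|---|---|---|---|
| [2,3] | 1/30 | [3,4] | 1/84 |
| [2,3,3] | 1/24 | [3,4,4] | 1/66 |
| [2,3,3,3] | 1/22 | [4,5] | 1/180 |
| [2,3,3,3,3] | 1/21 | [4,4,5] | 1/130 |
| [2,2,3] | 1/21 | [5,6] | 1/330 |

Let $G$ be the total gain. Let $n_2,n_3,n_+,\sigma_5$ count the entries of $\Sigma$ that are $2$, $3$, $\ge4$, $\ge5$ respectively. By [CC, §2.7],
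$$\begin{aligned}n_2&=5-6P_1+4P_2-P_3,\\ n_3&=4-2P_1-2P_2+3P_3-P_4,\\ n_+&=1+3P_1-P_2-2P_3+P_4.\end{aligned}$$
By the same reference, there is a block of 2's and 3's whenever
$$\epsilon_5:=2+P_2-2P_4+P_5-\sigma_5>0.$$
Riemann–Roch gives $V=2P_1-6+\sum(b_i-b_i^2/r_i)$. With $\delta=P_4-P_2-P_1-1$, this becomes
$$V=\frac\delta{12}+\sum_{s\in\Sigma,\ s\ge5}\Big(\frac14-\frac1s\Big)+G.\tag{3}$$
We also use $P_{m+n}\ge P_m+P_n-1$, which holds when $P_m,P_n>0$. Since $0<V\le1/84$, we have $\delta\le0$.

Suppose $\delta=0$. Then (3) forces $\sigma_5=0$ and exactly one block, namely $[3,4]$. So $n_3,n_+>0$. Since $2n_3+3n_+=12+6P_1-6P_2$, we have $3\mid n_3$ and $2\mid n_+$, and hence $P_2\le P_1$. Thus $P_1=P_2=1$, $n_3=3$, $n_+=2$ and $n_2=1$. This is row 12.

Suppose $\delta<0$. Then $2P_2-1\le P_4\le P_1+P_2$ and $P_2\ge2P_1-1$. Using $n_+\ge0$ and superadditivity, we are left with the following cases, where $s,s',s''\ge4$.

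| Case | $(P_1,P_2,P_3,P_4)$ | $\Sigma$ |
|---|---|---|
| (a) | (0,1,0,1), (1,2,2,3), (2,3,4,5) | $\{2^n,3,s\}$ with $n=9,5,1$ |
| (a′) | (1,1,2,2) | $\{2,3^4,s\}$ |
| (b) | (1,1,1,2) | $\{2^2,3,s,s',s''\}$ |
| (c) | (1,1,1,1) | $\{2^2,3^2,s,s'\}$ with $s\le s'$ |

*Cases (a) and (a′).* Here $V=\frac16-\frac1s+G$.

- If $s\ge7$, then $V\ge1/42$. If $s=6$, then $V=G\ge1/30$.
- If $s=4$, then $G<1/12$, so $V<0$. Indeed, in (a) there is at most one block, of gain $\frac{u}{6(2u+3)}$ or $\frac1{84}$. In (a′) we have $G<\frac1{21}+\frac1{36}$.
- If $s=5$, there is at most one block, and $\frac1{30}<G\le\frac{19}{420}<\frac1{22}$. The block is $[2,3,3]$, which gives row 8.

*Case (b).* If $\sigma_5\ge2$, then $V\ge1/60$. So $\Sigma=\{2^2,3,4^2,s\}$ and $V=\frac16-\frac1s+G$. Again $s\le6$.

- If $s=4$, there is at most one block, so $G\le1/21$ and $V<0$.
- If $s=6$, the only block is $[3,4]$, which gives row 13.
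- If $s=5$, then $\frac1{30}<G\le\frac{19}{420}$. Without a block containing a 2, we would have $G\le\frac1{66}+\frac1{130}<\frac1{30}$. So the blocks are $[2,3]$ and one of $[4,5]$, $[4,4,5]$. These give rows 3 and 7.

*Case (c).* Here $V=\frac13-\frac1s-\frac1{s'}+G$. The blocks of 2's and 3's contribute $0$, $\frac1{30}$, $\frac1{24}$, $\frac1{21}$ or $\frac1{15}$.

First let $s\ge5$.

- For $(s,s')=(5,5)$ we get $V\le0$.
- For $(5,6)$ we have $V=G-\frac1{30}$. The possible sets of blocks are $\{[2,3],[5,6]\}$, $\{[2,3,3]\}$ and $\{[2,3,3],[5,6]\}$. These give rows 1, 9 and 11.
- For $(5,7)$ and $(6,6)$, positivity of $V$ forces $G\ge1/30$, and then $V\ge1/42$.
- For $(5,8)$ we must have $G=0$, which gives row 10.
- For all other pairs, $V\ge1/45$.

Now let $s=4$. If $s'\le6$, then $G\le\frac1{15}+\frac1{180}<\frac1{12}$, so $V<0$. Hence $s'\ge7$. Since $\epsilon_5=P_5>0$, there is a block of 2's and 3's. The possibilities are as follows.

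| Blocks | $V+1/s'$ | Solutions of $0<V\le1/84$ |
|---|---|---|
| [2,3] | 7/60 | $s'=9$: row 4 |
| [2,3,3] | 1/8 | none |
| [2,3], [3,4] | 9/70 | $s'=8$: row 2 |
| [2,2,3] | 11/84 | $s'=8$: row 5 |
| [2,2,3], [3,4] | 1/7 | none |
| [2,3], [2,3] | 3/20 | $s'=7$: row 6 |

This completes the list. ∎

By Reid's Riemann–Roch formula, $H_R$ depends only on the volume and the basket. So it equals the Hilbert series of the complete intersection in the same row. Note also that **$rV=1$ in every row**.

## 4. A curve section

Fix a row, with $(a,b,c)$ as in the table. Choose $0\ne x\in R_1$. By Lemma 2.1, $S=R/xR$ is a domain. Choose $y\in R_a$ with nonzero image in $S$, and put
$$T=R/(x,y),\qquad t_m=\dim T_m.$$
Then $T$ is Gorenstein of dimension two, with $\omega_T=T(a)$ and $H_T=(1-q)(1-q^a)H_R$.

For $m$ below the degrees of the equations, $t_m$ is the number of monomials of degree $m$ in variables with the weights other than $1$ and $a$. In every row,
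$$a\ge3,\qquad t_m=0\ \text{ for } m\le a,\ m\ne0,\qquad t_{a+1}\le1.\tag{4}$$

Choose nonzero elements $z\in T_b$ and $w\in T_c$. The main step is the following.

**Proposition 4.1.** *The elements $z,w$ form a system of parameters of $T$.*

We prove this here for all rows except row 11, which is treated in §5.

### 4.1. The components

Let $\mathfrak q$ be a minimal prime of $T$. Let $\ell_{\mathfrak q}$ be the length of $T_{\mathfrak q}$, and let $N$ be the normalization of $T/\mathfrak q$.

The curve $\operatorname{Proj}T/\mathfrak q$ contains points of index one, so the degrees occurring in $N$ have greatest common divisor 1. By Demazure's description of normal graded rings (see [W, §§1–2]), there are a smooth projective curve $\Gamma$ and an ample $\mathbb Q$-divisor $\Delta$ on it with
$$N_j=H^0(\Gamma,\lfloor j\Delta\rfloor),\qquad H^2_{\mathfrak m}(N)_j=H^1(\Gamma,\lfloor j\Delta\rfloor).$$
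The zero set of a nonzero $f\in N_j$ is the support of the effective $\mathbb Q$-divisor $\operatorname{div}(f)+j\Delta$.

Let $e_1,\dots,e_n>1$ be the reduced denominators of the non-integral coefficients of $\Delta$. We call them the *denominators* of the component.

**Lemma 4.2.** *The following hold in every row.*

1. *Each $e_i$ divides the index of the corresponding point of $X$, and hence divides an index in the basket.*
2. *We have $\deg\Delta=k_{\mathfrak q}/r$ for a positive integer $k_{\mathfrak q}$, and $\sum_{\mathfrak q}\ell_{\mathfrak q}k_{\mathfrak q}=a$.*
3. *We have $\Gamma\cong\mathbb P^1$ and $n\le3$. The fractional parts of the coefficients of $\Delta$ have sum at most $1+\deg\Delta$.*
4. *If $n=3$, $0<j<a$ and $t_{a+j}=0$, then some $e_i$ divides $j$. In particular, $n\le2$ if $t_{a+1}=0$.*
5. *If $n=3$, then some fractional part is at least $1/2$.*

*Proof.* If $f\in R_m$ does not vanish at a point $P$ of the component, then $m\Delta$ is integral at every point over $P$. With Lemma 2.2, this proves part 1. It also shows that $r\Delta$ is integral. Additivity of multiplicities gives
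$$\sum_{\mathfrak q}\ell_{\mathfrak q}\frac{k_{\mathfrak q}}{r}=\lim_{q\to1}(1-q)^2H_T(q)=aV=\frac ar,$$
which proves part 2.

The cokernel of $T\to N$ has dimension at most one, so $H^2_{\mathfrak m}(T)\to H^2_{\mathfrak m}(N)$ is surjective. By (1),
$$h^1(\Gamma,\lfloor j\Delta\rfloor)\le t_{a-j}\qquad(j\in\mathbb Z).$$
Taking $j=0$ gives $\Gamma\cong\mathbb P^1$. Therefore
$$\deg\lfloor j\Delta\rfloor\ge-1-t_{a-j}.\tag{5}$$
In particular $\deg\lfloor\Delta\rfloor\ge-1$, which bounds the sum of the fractional parts. For $0<j<a$, (4) and (5) give
$$\#\{i:e_i\nmid j\}=-\deg\lfloor j\Delta\rfloor-\deg\lfloor-j\Delta\rfloor\le2+t_{a+j}.$$
This proves parts 3 and 4.

If $n=3$, equality holds for $j=1$, so $\deg\lfloor\Delta\rfloor=-1$. If all fractional parts were less than $1/2$, then $\deg\lfloor2\Delta\rfloor=-2$. This contradicts (5), because $t_{a-2}=0$. ∎

**Lemma 4.3.** *Outside row 11, either $T$ is a domain or the following "double case" holds:*

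- *the row is 4, 7, 10 or 13;*
- *$T$ has a unique minimal prime $\mathfrak q$, and $\ell_{\mathfrak q}=2$;*
- *$N$ is a polynomial ring on two generators of degrees $(p,\rho)=(5,9),(5,13),(5,8),(6,7)$ respectively.*

*Proof.* Suppose $T$ is not a domain. As $T$ is Cohen–Macaulay, $\sum\ell_{\mathfrak q}\ge2$. So some component has $k=k_{\mathfrak q}\le a/2$. The reduced denominator of $k/r$ divides $\operatorname{lcm}(e_i)$.

In seven rows, this fact and Lemma 4.2(1),(3) force the three denominators below. In each of them $t_{a+j}=0$ and no denominator divides $j$, contradicting Lemma 4.2(4).

| Row | Bound on $k$ | Denominators | $j$ |
|---|---|---|---|
| 1 | 2 | 3; 5; 11 | 2 |
| 2 | 3 | 4 or 8; 5; 7 | 2 |
| 3 | 2 | 2 or 4; 5; 9 | 3 |
| 6 | 2 | 2 or 4; 5; 7 | 1 |
| 8 | 1 | 3; 5; 8 | 1 |
| 9 | 2 | 3 or 6; 4 or 8; 5 | 2 |
| 12 | 1 | 3; 4; 7 | 2 |

For the other rows, note that if the denominators are pairwise coprime, then $\deg\Delta$ determines the fractional parts by the Chinese remainder theorem.

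*Row 5.* Every partition of 7 into at least two parts has a part 1, 2 or 4. Take a component with $k\in\{1,2,4\}$. Its denominators are $2^\nu,3,7$. Since $t_{11}=0$, Lemma 4.2(4) with $j=4$ gives $\nu\le2$.

- If $\nu=1$, then $\deg\Delta=1/42$, and the fractional parts are $\frac12,\frac23,\frac67$. This contradicts Lemma 4.2(3).
- If $\nu=2$, then $\deg\Delta=1/84$, and the fractional parts are $\frac14,\frac13,\frac37$. This contradicts Lemma 4.2(5).

*Row 4.* Since $t_{11}=0$, a component with $n=3$ has 3 among its denominators. If $k\le3$, the denominators are (2 or 4), (3 or 9) and 5. Hence $k=3$, $\deg\Delta=1/60$, and the fractional parts are $\frac34,\frac23,\frac35$. This contradicts Lemma 4.2(3).

So every component has $k=4$ and $\deg\Delta=1/45$. Its denominators include 5 and 9. A third denominator would be 3. The fractional part with denominator 5 would then be $4/5$, and $\frac45+\frac13>1+\frac1{45}$. Thus the denominators are exactly 5 and 9.

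*Rows 7, 10 and 13.* Here $n\le2$, by Lemma 4.2(4) with $j=3,1,1$ respectively. The values $k<a/2$ would require three denominators. So every component has $k=a/2$. Its degree is $1/65$, $1/40$ or $1/42$, and its denominators are $(5,13)$, $(5,8)$ or $(6,7)$.

In rows 4, 7, 10 and 13 we now have $\sum\ell_{\mathfrak q}=2$. Every component has two coprime denominators $p,\rho$ and degree $1/(p\rho)$. So its normalization $N$ is the polynomial ring with weights $p,\rho$.

For $m=12,22,9,17$ respectively, $N_m=0$ while $t_m>0$. Thus $T$ is not reduced. Being Cohen–Macaulay, it is not generically reduced. So there is one minimal prime, with $\ell_{\mathfrak q}=2$. ∎

### 4.2. The double case

**Lemma 4.4.** *In the double case, $\mathfrak q_b=\mathfrak q_c=0$.*

*Proof.* Put $\bar T=T/\mathfrak q$. The ring $T$ embeds in $T_{\mathfrak q}$, which has length two, so $\mathfrak q^2=0$. By (1),
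$$\mathfrak q_m\subset\operatorname{Ann}(\mathfrak q)_m\cong\big(H^2_{\mathfrak m}(\bar T)_{a-m}\big)^*.\tag{6}$$
The ideal $\operatorname{Ann}(\mathfrak q)$ is proper. So (4) and (6) give $H^2_{\mathfrak m}(\bar T)_j=0$ for $j\ge0$.

Let $Q=N/\bar T$, a module of dimension at most one. There are exact sequences
$$0\to H^1_{\mathfrak m}(Q)_j\to H^2_{\mathfrak m}(\bar T)_j\to H^2_{\mathfrak m}(N)_j,$$
$$Q_j\to H^0\big(\widetilde{Q(j)}\big)\to H^1_{\mathfrak m}(Q)_j\to0.$$
The sheaf $\widetilde{Q(j)}$ has finite support. Let $\lambda_P(j)$ be its length at $P$, and put $\lambda=\sum_P\lambda_P$. The two sequences show that
$$\lambda(j)=0\quad\text{if } j\ge0\text{ and }Q_j=0.\tag{7}$$

The homogeneous localization of $T$ at $P$ contains a unit of degree $\iota(P)$. So $\lambda_P$ is periodic with period $\iota(P)$. By (7), it vanishes for $0\le j<p$. Hence $\lambda_P\equiv0$ whenever $\iota(P)\le p$. By Lemma 2.2 and the table, the only possible index greater than $p$ is $\rho$. Therefore $\lambda$ has period $\rho$.

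For $m=b,c$, put $j=a-m+\rho$. The two values of $j$ are $(8,7)$, $(12,4)$, $(6,4)$, $(5,4)$ in rows 4, 7, 10, 13 respectively. In each case $N_j=0$. So $\lambda(a-m)=\lambda(j)=0$, and hence $H^1_{\mathfrak m}(Q)_{a-m}=0$.

Also $H^2_{\mathfrak m}(N)_{a-m}=0$, because $a-m>-p-\rho$. Thus $H^2_{\mathfrak m}(\bar T)_{a-m}=0$, and (6) gives $\mathfrak q_m=0$. ∎

### 4.3. Proof of Proposition 4.1 outside row 11

By Lemmas 4.3 and 4.4, $T$ has a unique minimal prime, and $z,w$ have nonzero images in $N$. We must show that they have no common zero on $\Gamma$.

For $m=b,c$, the table gives $m\deg\Delta\le ma/r<1$. So for $0\neq f\in N_m$, the effective divisor $\operatorname{div}(f)+m\Delta$ equals the fractional part of $m\Delta$. Thus $f$ vanishes only at points whose denominator does not divide $m$. It remains to show that every denominator divides $b$ or $c$.

This is immediate in the double case. Suppose that $T$ is a domain, so that $\deg\Delta=a/r$. Let $r'$ be the reduced denominator of $a/r$. In each row, exactly one integer $e$ divides a basket index but divides neither $b$ nor $c$:

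| Row | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $e$ | 5 | 7 | 4 | 4 | 7 | 5 | 2 | 3 | 5 | 3 | 3 | 4 |
| $r'$ | 66 | 40 | 45 | 45 | 24 | 28 | 65 | 40 | 24 | 20 | 28 | 21 |

The integer $e$ is a prime power coprime to $r'$, and no other possible denominator is divisible by $e$. So if $e$ occurs as a denominator, it occurs at least twice. Since $n\le3$, there must then be a third denominator divisible by $r'$. This is impossible, because $r'$ exceeds every basket index. ∎

## 5. Proof of Proposition 4.1 in row 11

In this row the component degrees alone are not enough. We have
$$\omega_T=T(5),\qquad H_T=\frac{1-q^{30}}{(1-q^6)(1-q^8)(1-q^{11})},\qquad H_S=\frac{H_T}{1-q^5}.$$
Every point of $X$ has index 1, 2, 8 or 11. The elements $z$ and $w$ span $T_8$ and $T_{11}$. Let $u$ span $T_6$.

**Step 1: a recurrence.** For a finitely generated graded $T$-module $M$, let $\chi_M$ be its Hilbert quasi-polynomial. By [BH, Theorem 4.4.3], for all $i\in\mathbb Z$,
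$$\chi_M(i)=\dim M_i-\sum_j(-1)^j\dim H^j_{\mathfrak m}(M)_i.\tag{8}$$
If $\dim M\le1$, then $\chi_M$ is periodic and non-negative.

We claim that $(1-q^8)(1-q^{11})H_M$ is a Laurent polynomial. By a prime filtration, we may assume that $M$ is the quotient of $T$ by a homogeneous prime. If $\dim M\le1$, the claim follows from the description of $R/\mathfrak p$ in §2.

Let $\dim M=2$, and let $\zeta\ne1$ be a root of unity. The degrees occurring in $M$ have greatest common divisor 1. So there is a homogeneous $0\neq f\in M$ with $\zeta^{\deg f}\ne1$. Since $(1-q^{\deg f})H_M=H_{M/fM}$, any pole of $H_M$ at $\zeta$ is simple, and occurs only if $\zeta^8=1$ or $\zeta^{11}=1$. The pole at 1 has order two. This proves the claim.

Consequently $\chi_M$ is a linear function plus a periodic one, and
$$\chi_M(19)+\chi_M(0)=\chi_M(8)+\chi_M(11).\tag{9}$$

**Step 2: $w$ is a non-zero-divisor.** The use of a subcurve in this step is modelled on the curve embedding argument of [CFHR].

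Every component of $\operatorname{Proj}T$ has degree $k/88$ with $1\le k\le5$. By Lemma 4.2(1), it passes through a point of index 11. So it suffices to show that $w\notin\mathfrak p$, where $\mathfrak p\subset T$ is the prime of any such point.

Suppose $w\in\mathfrak p$. By (2), $H^1_{\mathfrak m}(T/\mathfrak p)_{11}\ne0$. By (1), $\operatorname{Ext}^1_T(T/\mathfrak p,T)_{-6}\ne0$. So there is a nonzero homomorphism $\mathfrak p\to T$ of degree $-6$. Since $\mathfrak p$ contains a non-zero-divisor, this map is multiplication by a homogeneous element $\varphi$ of the total quotient ring. Put
$$J=\operatorname{Ann}_T(\varphi),\qquad B=T/J,\qquad L=\operatorname{Ann}_T(J)=\operatorname{Hom}_T(B,T).$$

The module $B\cong T\varphi$ (up to a shift) is nonzero and embeds in the total quotient ring. So it is unmixed of dimension two. In particular, $H^0_{\mathfrak m}(B)=0$ and $H^1_{\mathfrak m}(B)$ has finite length.

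We have $z\in\mathfrak p$ and $\varphi z\in T_2=0$. Thus $J\ne0$, and $L$ is a proper ideal. By (4), $L_m=0$ for $m\le5$. By (1), $H^2_{\mathfrak m}(B)_i=0$ for $i\ge0$. Hence (8) gives
$$\chi_B(0)\ge1,\qquad\chi_B(i)\ge0\quad(i\ge0).\tag{10}$$

For $m\gg0$, (1) and (8) give $\chi_L(m)=-\chi_B(5-m)$. Both sides are quasi-polynomials, so this holds for all $m$. In particular $L$, $B$ and $\mathfrak pB$ have the same multiplicity.

Multiplication by $\varphi$ is an injection $\mathfrak pB\to L$ of degree $-6$. Its cokernel therefore has dimension at most one, and so
$$\chi_{\mathfrak pB}(i)\le\chi_L(i-6)=-\chi_B(11-i).$$
Since $B/\mathfrak pB$ is a quotient of $T/\mathfrak p$, it follows that
$$\chi_B(i)+\chi_B(11-i)\le\chi_{T/\mathfrak p}(i)=\begin{cases}1&\text{if }11\mid i,\\0&\text{otherwise.}\end{cases}$$
Taking $i=0$ and $i=8$ and using (10), we get $\chi_B(11)=\chi_B(8)=0$. Then (9) gives $\chi_B(19)=-\chi_B(0)<0$, contradicting (10).

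**Step 3: $z$ is a parameter modulo $w$.** The ring $U=T/wT$ is Gorenstein of dimension one, with
$$\omega_U=U(16),\qquad H_U=\frac{1-q^{30}}{(1-q^6)(1-q^8)}.$$
Suppose that $z$ lies in a minimal prime $\mathfrak p$ of $U$, corresponding to a point of index $\iota$. As $U$ is concentrated in even degrees, $\iota$ is 2 or 8.

We have $(U/\mathfrak p)_8=0$, so $H^1_{\mathfrak m}(U/\mathfrak p)_8\ne0$ by (2). By (1), $\operatorname{Ann}_U(\mathfrak p)_8\ne0$. Thus $z\mathfrak p=0$. Since $U$ is Cohen–Macaulay, $\operatorname{Ann}_U(z)=\mathfrak p$.

So $z$ is a nonzero element of $\mathfrak pU_{\mathfrak p}$, and $U_{\mathfrak p}$ has length at least two. Therefore
$$\frac2\iota\le\lim_{q\to1}(1-q)H_U=\frac58,$$
which forces $\iota=8$. Then $u\in\mathfrak p$, and $uz=0$ in $U$.

But $S_9=S_3=0$, so $U_{14}=S_{14}/(yS_9+wS_3)=S_{14}$. Since $S$ is a domain, $uz\ne0$ in $U$. This contradiction completes the proof of Proposition 4.1. ∎

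## 6. Proofs of the main results

### Proof of Theorem A

By Proposition 3.1, we are in one of the thirteen rows. Lift $z,w$ to $R$. By Proposition 4.1, $x,y,z,w$ is a system of parameters. So $R$ is free over the polynomial ring $\mathbb C[x,y,z,w]$.

The quotient $\Lambda=R/(x,y,z,w)$ is Artinian Gorenstein, so multiplication into its top degree is a perfect pairing. Its Hilbert series is $(1-q)(1-q^a)(1-q^b)(1-q^c)H_R$. We determine $\Lambda$ in each row.

- **Rows 1, 2, 3, 6, 7, 8, 9, 12, 13.** Here $H_\Lambda=1+q^h$, where $h$ is the largest weight. So $\Lambda=\mathbb C[u]/(u^2)$ with $\deg u=h$.
- **Row 5.** Here $H_\Lambda=1+q^{12}+q^{24}$. The pairing gives $\Lambda=\mathbb C[u]/(u^3)$ with $\deg u=12$.
- **Rows 4 and 10.** Here $H_\Lambda=(1+q^h)(1+q^{15})$, with $h=12$ and $h=9$ respectively. Let $u,v$ span the parts of degrees $h$ and 15. The pairing gives $uv\ne0$, while $u^2=v^2=0$ for degree reasons. So $\Lambda=\mathbb C[u,v]/(u^2,v^2)$.
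- **Row 11.** Here $H_\Lambda=1+q^6+q^{12}+q^{18}+q^{24}$. Since $S_7=S_4=S_1=0$, we have $\Lambda_{12}=S_{12}$. As $S$ is a domain, $u^2\ne0$ in $\Lambda$. The pairing then gives $u^4\ne0$. So $\Lambda=\mathbb C[u]/(u^5)$ with $\deg u=6$.

Lift the generators of $\Lambda$ to $R$. Together with $x,y,z,w$, they generate $R$. Lift the one or two relations of $\Lambda$ to homogeneous relations in $R$. Let $R'$ be the ring defined by these generators and relations.

Then $R'/(x,y,z,w)=\Lambda$. By graded Nakayama, a monomial basis of $\Lambda$ generates $R'$ as a $\mathbb C[x,y,z,w]$-module. These generators map to a free basis of $R$, so $R'\to R$ is an isomorphism. The degrees of the generators and relations are those in the table.

Every row occurs by [IF, 16.6, 16.7]. ∎

### Proof of the Corollary

Part 1 is read off from the table.

For part 2, join the equations of $R$ linearly to general equations of the same degrees. Near the given member, this is a flat family of graded complete intersections. On the associated projective family, the relative canonical sheaf is $\mathcal O(-1)$, which is $\mathbb Q$-Cartier. The general fibre is quasi-smooth and terminal.

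Every generator $g$ of $R$ has degree at most 33. For $m\ge33$, the space $R_m$ contains $x^m$ and all the products $x^{m-\deg g}g$. Their ratios generate the function field. ∎

### Proof of Theorem B

Jiang proved that a canonical Fano threefold with these invariants is the asserted hypersurface, provided that $|-bK_X|$ is not composed with a pencil [J2, Definition 4.3 and Theorem 4.8, arXiv numbering]. We verify this condition.

In all twelve cases, $r=abd$ and $V=1/(abd)$ [J2, Table 1]. The Hilbert series gives $P_1>0$, $P_k=1$ for $0\le k<a$, and $P_b=\lfloor b/a\rfloor+2$. By Lemma 2.1, any $D\in|A|$ is prime.

Suppose that $|bA|$ is composed with a pencil. The pencil is rational, because $X$ has rational singularities and $H^1(X,\mathcal O_X)=0$. So every member of $|bA|$ contains a sum of at least $P_b-1$ members of a linear pencil.

Apply this to the member $bD$. Each of these summands has the form $kD$ with $P_k\ge2$, so $k\ge a$. Hence $a(\lfloor b/a\rfloor+1)\le b$, which is false. ∎
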